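# Giant Cascades and Repeated Topplings in the Sandpile Process on Random Regular Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical treatments of the Bak-Tang-Wiesenfeld (BTW) sandpile on sparse random networks let the number of nodes $N$ diverge before the dissipation rate $\epsilon$ vanishes. Cascades are then trees, and their size stays close to their area. We remove this restriction for random $d$-regular networks in which each moving grain is lost with probability $\epsilon$, and we prove that there are two thresholds. For $\epsilon\ll N^{-1/2}$, almost all topplings occur in giant cascades, which cover almost the whole network. For $N^{-2/3}\ll\epsilon\ll N^{-1/2}$, a giant cascade has probability asymptotic to $1/(d\epsilon N)$ and topples almost every node exactly once. For $\epsilon\ll N^{-2/3}$, size and area separate: the probability of a giant cascade saturates at order $N^{-1/3}$, the mean area saturates at order $N^{2/3}$, and the mean size of a giant cascade is of order $N^{1/3}/\epsilon$. For fixed $\epsilon$, the same method gives the exact limiting height probabilities and joint law of size and area, replacing the self-consistent approximation of Noël, Brummitt, and D'Souza.

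## I. Introduction

The BTW sandpile [1] is a standard model of slowly loaded systems that organize themselves to a critical state. On networks it serves as a caricature of cascading overloads, and its cascades are usually computed with branching processes [2–4]. Noël, Brummitt, and D'Souza [5] described how the topplings of a tree-like cascade fit together, and they closed the resulting equations self-consistently on random 3-regular graphs. This gave a parameter-free approximation of cascade size and area on an infinite network. Here we solve their process exactly in that limit, and we determine its behavior on finite networks at arbitrarily weak dissipation.

Section II defines the process and reviews past results. Section III identifies two questions that those results leave open.

Section IV develops the microscopic tools. Theorem 1 represents the waves of a cascade by a random spanning forest, and Theorem 2 uses that forest to constrain the following wave.

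Section V applies these tools at fixed dissipation and obtains the exact counterpart of the model of Ref. [5] (Theorem 3).

Section VI contains the main result, Theorem 4, which lets $N\to\infty$ and $\epsilon\to0$ at any relative speed. Giant cascades take over at $\epsilon\approx N^{-1/2}$, whereas repeated topplings take over only at $\epsilon\approx N^{-2/3}$.

Section VII discusses what remains open. All proofs are in the appendices.

## II. The studied process

### A. Random regular networks

Fix $d\ge3$, and let $G$ be a uniformly random simple $d$-regular graph on a set $V$ of $N$ nodes, with $dN$ even. The *configuration model* pairs $dN$ half-edges uniformly at random. Its outcome is simple with probability bounded away from zero, and it is then distributed as $G$ [6].

The network does not change during the process. The symbols $\mathbb P$ and $\mathbb E$ refer to a stationary cascade on a given $G$, so they produce functions of $G$. Asymptotic statements about these functions hold in probability over $G$. Thus $X=O(a)$ means that $X/a$ is tight, $X\asymp a$ means that $X/a$ and $a/X$ are both tight, and $X\sim a$ means that $X/a\to1$ in probability. The positive constants $c$ and $C$ may change from line to line. They depend only on $d$ unless stated otherwise.

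### B. BTW sandpile with annealed dissipation

A node is *stable* if it holds at most $d-1$ grains. An unstable node *topples* by sending one grain toward each neighbor. Each of these grains is lost independently with probability $\epsilon\in(0,1/2]$. We write $q=1-\epsilon$.

A *cascade* starts when a grain is dropped on a uniformly random node $v$, and it ends when all nodes are stable. Its *size* $S$ counts topplings, and its *area* $A$ counts the nodes that topple. We call it *giant* if $A>N/2$.

The configuration with $d-1$ grains everywhere can be reached from every stable configuration, so the stationary state is unique. Each toppling loses $d\epsilon$ grains on average, and a stationary cascade loses one. Hence

$$\mathbb E S=\frac1{d\epsilon}.\tag{1}$$

The order of topplings does not affect the law of a cascade [7,8], so we may organize them in *waves* [9]. In a wave, $v$ topples once and the other nodes relax while $v$ is held. No node topples twice in a wave, because one of its neighbors would have to do so first. Another wave follows if $v$ receives $d$ grains. Denote the successive toppled sets by $W_1,W_2,\dots$, taken to be empty once the cascade has ended. Then $S=\sum_k|W_k|$ and $A=|\bigcup_kW_k|$.

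### C. Past results

Dhar and Majumdar [10] solved the sandpile without bulk dissipation on the Bethe lattice, and Janowsky and Laberge [11] solved it on the complete graph. The tail $\mathbb P(S>s)\asymp s^{-1/2}$ has since been proved on high-dimensional and nonamenable graphs [12] and on Galton-Watson trees [13]. These last results concern infinite graphs, on which cascades are finite.

Annealed dissipation on random networks has been treated by approximate branching processes [3,5], most recently in Ref. [4], which assumes uniformly distributed heights. Mikaberidze, Plaud, and D'Souza [14] argued heuristically, with support from simulations, that weak dissipation produces a peak of exceptionally large cascades.

## III. Motivation for further analysis

### A. The pair approximation is not exact

Let $\psi_i$ be the probability that a random node holds $i$ grains. For $d=3$ and $\epsilon=10^{-3}$, the model of Ref. [5] gives $\psi_2\approx0.550$, whereas the simulations reported there give $0.582$. The error enters the cascade distribution directly, because $\psi_2=\mathbb P(A\ge1)$. The first question is whether the process can be solved without truncating its correlations.

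### B. The two limits do not commute

Since $A\le N$, Eq. (1) forces size and area to separate when $\epsilon\ll1/N$. Cascades must therefore stop being trees at some dissipation rate. The second question is where this happens, and what the cascades look like afterward.

The argument of Ref. [14] suggests an answer. Read with a driving impulse $1/N$ and a density loss of order $\epsilon/N$ per toppling, it places the onset of the peak at $\epsilon\approx N^{-1/2}$. It also assigns the events in the peak a mean size of order $N^{1/2}/\epsilon$ as $\epsilon\to0$. For giant cascades, Theorem 4 confirms the first scale and replaces the second by $N^{1/3}/\epsilon$.

## IV. Microscopic understanding of waves

The results of this section hold on every simple $d$-regular graph. They adapt the burning bijection [7,15] and the correspondence between waves and forests [9] to annealed dissipation. Proofs are in Appendix A.

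### A. Waves as trees of a random forest

Give a rooted spanning forest $F$ with $k$ trees the weight $q^{N-k}(\epsilon d)^k$. By the matrix-forest theorem, the total weight is

$$Z=\det(dI-qM),$$

where $M$ is the adjacency matrix. Let $\mu$ be the resulting probability measure on forests.

Suppose that $v$ is a root of $F$, and let $W$ be the node set of its tree. We *decorate* $F$ by declaring each directed edge of $G$ open or closed, as follows.

- Every edge from a parent to its child is open.
- Every root other than $v$ marks one of its $d$ incoming edges uniformly at random, and that edge is closed.
- Every other edge is independently open with probability $q$.

The *wave measure* at $v$ gives such a forest the mass $\mu(F)/(\epsilon d)$ and decorates it in this way. We write $\langle f\rangle_v$ for the integral of $f$ against this measure, and $\langle f\rangle$ for its average over $v$. Let $i_X(y)$ be the number of open edges from a set $X$ into a node $y$.

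**Theorem 1 (Waves are trees).** *A configuration can be assigned to each decorated forest so that the following holds. In a stationary cascade started at $v$, the expected number of waves that topple a given set and end in a given configuration equals the mass of the decorated forests with that set $W$ and that configuration. Moreover, for $0\le j<d$, node $v$ holds $j$ grains with stationary probability $\langle\mathbf 1\{i_W(v)\le j\}\rangle_v$.*

In particular, the expected number $\nu(n)$ of waves with $n$ nodes satisfies

$$\nu(n)=\frac{\mathbb E_\mu[\text{number of trees with }n\text{ nodes}]}{\epsilon dN},\qquad \sum_n n\,\nu(n)=\frac1{d\epsilon}.\tag{2}$$

### B. Constraints on the following wave

Counting waves does not reveal how they are grouped into cascades. For this purpose, let $W^+$ be the wave run from the assigned configuration with fresh losses, and set $W^+=\emptyset$ if that configuration is stable. By Theorem 1, for every $f\ge0$,

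$$\langle f(W,W^+)\rangle=\mathbb E\sum_{k:\,W_k\ne\emptyset}f(W_k,W_{k+1}).$$

A node $x\in W$ is *interior* if all its neighbors lie in $W$, and it is *full* if $i_W(x)=d$. Let $T$ be the set of nodes whose path to $v$ in $F$, endpoints included, consists of interior nodes. Define $T_0\subseteq T$ likewise with full nodes. A *breach* is a node of $W$ that is not full and has at least two neighbors in $T_0$.

**Theorem 2 (Constraints on the following wave).** *The assignment in Theorem 1 can be chosen so that:*

1. *If there is no breach, then $W^+\subseteq T_0$.*
2. *For every integer $m\ge1$, the probability that $|W^+|<m$, given $F$, is at most $\mathbf 1\{|T|<m\}+2dm\epsilon$.*

## V. Exact solution at fixed dissipation

Let $u\in(0,1/(d-1))$ be the smaller root of

$$q\,[1+(d-1)u^2]=du,\tag{3}$$

and put $r=qu$ and $g=1/[d(1-r)]$. In bond percolation with parameter $t$ on the $d$-regular tree, the cluster of the root has $n$ nodes with probability

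$$p_n(t)=\frac{d}{(d-1)n+1}\binom{(d-1)n+1}{n-1}t^{n-1}(1-t)^{(d-2)n+2}.$$

Define nested subtrees $X_1\supseteq X_2\supseteq\cdots$ as follows. The tree $X_1$ is the cluster of the root at parameter $u$. Given $X_k$, call one of its nodes *restored* if all its children lie in $X_k$ and each of them returns a grain, which they do independently with probability $q$. If the root is not restored, then $X_{k+1}$ is empty. Otherwise $X_{k+1}$ is the cluster of the root in bond percolation with parameter $q$ on the restored nodes. For $x,w\in[0,1]$, put

$$\Phi_k=x^{|X_k|}\,w^{|X_k|+|X_{k+1}|+\cdots}.$$

**Theorem 3 (Exact laws on the infinite network).** *For fixed $\epsilon$ and $N\to\infty$,*

$$\psi_i\to g\,\Pr[\mathrm{Bin}(d,r)\le i],\qquad \mathbb E[x^Aw^S]\to1+g\,\mathrm E[\Phi_1-\Phi_2].\tag{4}$$

*In particular, for $n\ge1$,*

$$\mathbb P(A=n)\to g\left[p_n(u)-r^d\,p_n(qr^{d-1})\right].\tag{5}$$

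The proof is in Appendix B. For $d=3$, the term $\mathrm E\Phi_1$ is the generating function of Sec. V B of Ref. [5], evaluated in the notation of that paper at $\psi_2=1$ and $\phi_{22}=u/q$. The exact law is thus a difference of two branching laws.

For $d=3$, Eq. (3) gives $r=(3-\sqrt{9-8q^2})/4$. At $\epsilon=10^{-3}$, the formula compares with the published values as follows.

| | $\psi_0$ | $\psi_1$ | $\psi_2$ |
|---|---|---|---|
| Approximation of Ref. [5] | 0.09574 | 0.35439 | 0.54987 |
| Simulation reported in Ref. [5] | 0.08397 | 0.33403 | 0.58199 |
| Eq. (4) | 0.08400 | 0.33399 | 0.58201 |

Letting $\epsilon\to0$ recovers the values $(1/12,1/3,7/12)$ of Ref. [10].

## VI. Giant cascades at vanishing dissipation

### A. The two thresholds

**Theorem 4 (Giant cascades and repeated topplings).** *Let $N\to\infty$ and $\epsilon=\epsilon_N\to0$.*

*(a) The share of topplings that occur in giant cascades satisfies*

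$$\frac{\mathbb E[S;\ \mathrm{giant}]}{\mathbb ES}\to\begin{cases}0&\text{if }\epsilon\gg N^{-1/2},\\ 1&\text{if }\epsilon\ll N^{-1/2}.\end{cases}$$

*In the second case, $A/N\to1$ in probability conditionally on a giant cascade.*

*(b) If $\epsilon\gg N^{-2/3}$, then*

$$\mathbb E[S-A]=O(1+\epsilon^{-7}N^{-4})=o(\mathbb ES).$$

*If also $\epsilon\ll N^{-1/2}$, then $\mathbb P(\mathrm{giant})\sim1/(d\epsilon N)$, and $S/N\to1$ in probability conditionally on a giant cascade.*

*(c) If $\epsilon=O(N^{-2/3})$, then*

$$\mathbb P(\mathrm{giant})\asymp N^{-1/3},\qquad \mathbb EA\asymp N^{2/3},\qquad \mathbb E[S\mid\mathrm{giant}]\asymp N^{1/3}/\epsilon .$$

Part (c) puts no lower bound on $\epsilon$. Parts (b) and (c) together give

$$\mathbb EA\asymp\min(\epsilon^{-1},N^{2/3}).$$

The fraction $\mathbb EA/\mathbb ES$ of topplings that are first topplings therefore tends to one for $\epsilon\gg N^{-2/3}$, and to zero for $\epsilon\ll N^{-2/3}$.

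Reference [5] reports no giant cascades on random 3-regular graphs. Its simulations have $\epsilon\sqrt N\approx3.2$, and part (a) shows that the absence of giants does not persist as $\epsilon\sqrt N\to0$.

### B. Origin of the exponents

The following heuristic outlines the proof given in Appendices C and D.

The forest has about $\epsilon N$ trees, and their sizes have tail $n^{-1/2}$. The trees other than the largest therefore cover about $b=(\epsilon N)^2$ nodes. This is a vanishing fraction of the network when $\epsilon\ll N^{-1/2}$. The same scale is known for random forests on the complete graph [16].

A wave that misses $b$ nodes leaves a fraction of order $\beta=b/N$ of its own nodes short of sand. These nodes block the following wave and confine it to a set $T$ of about $\beta^{-2}$ nodes. To escape, the wave needs a blocking node with two neighbors in $T$. The expected number of such nodes is of order

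$$|T|^2\beta/N\approx N^2/b^3.$$

A giant wave thus ends the giant part of its cascade when it misses many more than $N^{2/3}$ nodes. A typical giant wave does so when $(\epsilon N)^2\gg N^{2/3}$, that is, when $\epsilon\gg N^{-2/3}$.

At weaker dissipation, giant waves repeat until one of them misses about $N^{2/3}$ nodes. Such waves occur at rate $(N^{2/3})^{-1/2}=N^{-1/3}$ per dropped grain, which fixes the rate of giant cascades.

## VII. Conclusion

At fixed dissipation, the process of Ref. [5] can be solved without a closure assumption. At vanishing dissipation, it has two distinct finite-size thresholds. Between them, the mean size and mean area still agree, although the cascades that dominate both are not trees and cover almost every node.

Several questions remain. We have not obtained limit laws at the thresholds or the constants in Theorem 4(c). That part also determines only the mean size of a giant cascade, not its distribution. Finally, the proof uses the uniform pairing of half-edges in a regular network. Whether the exponents are the same for other light-tailed degree distributions, or for high-dimensional tori, is open.

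## Appendix A: Proofs for Sec. IV

A *mask* $H$ declares each directed edge open independently with probability $q$. A configuration $\zeta$ is *burnable on* $X\subseteq V$ if $X$ can be ordered so that each $\zeta_x$ is at least the number of open edges into $x$ from later nodes of $X$. This is Dhar's criterion [7] for the graph of open edges. It depends only on the edges inside $X$, and it passes to subsets. It can be tested by removing nodes greedily, because removing one node never hinders the removal of another.

Fix $v$. Write a configuration as $(\xi,j)$, where $\xi$ is stable on $V\setminus\{v\}$ and $j\in\{0,\dots,d\}$ is the height of $v$. Let $\mathcal R(H)$ be the set of $\xi$ that are burnable on $V\setminus\{v\}$. Let $U(\xi)$ be the set removed by greedy burning of $V$ when $v$ may not be removed. Then

$$(\xi,j)\text{ is burnable on }V\iff \xi\in\mathcal R(H)\ \text{ and }\ j\ge i_{V\setminus U(\xi)}(v).\tag{A1}$$

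Let $\omega(\xi,j)$ be the probability of this event.

**Lemma 1 (Reversal of a wave).** *Fix $H$, and run a wave from $(\xi,d)$ that loses exactly the grains sent along closed edges. Let $W\ni v$ and $U=V\setminus W$. The wave maps the $\xi\in\mathcal R(H)$ with toppled set $W$ bijectively onto the $\xi'\in\mathcal R(H)$ with $U(\xi')=U$.*

*Proof.* A stable $\xi$ lies in $\mathcal R(H)$ and has toppled set $W$ if and only if the following hold.

- (a) $W$ has an order starting at $v$ in which each $x\ne v$ has at least $d-\xi_x$ open edges from earlier nodes.
- (b) $\xi_y+i_W(y)\le d-1$ for all $y\in U$.
- (c) $\xi$ is burnable on $U$.

Indeed, (a) and (b) describe the wave. Under (a), each $x\in W\setminus\{v\}$ has at most $\xi_x$ neighbors that are later in $W$ or lie in $U$. These nodes can therefore be removed first, whatever the mask, and only (c) remains to be checked.

The wave produces $\xi'_x=\xi_x+i_W(x)-d$ on $W\setminus\{v\}$ and $\xi'_y=\xi_y+i_W(y)$ on $U$. Under this invertible substitution, (a)–(c) and the stability of $\xi$ become the following.

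- (a′) $\xi'$ is burnable on $W\setminus\{v\}$, and $\xi'_x<i_W(x)$ there.
- (b′) $\xi'_y\le d-1$ on $U$, and $\xi'-i_W$ is burnable on $U$.

These conditions say exactly that $\xi'\in\mathcal R(H)$ and $U(\xi')=U$. ∎

**Lemma 2 (Stationary weights).** *Let $Z'$ be the sum of $\omega$ over stable configurations. The stationary state is $\omega/Z'$. In a stationary cascade started at $v$, the expected number of waves with a given toppled set and final configuration is $1/Z'$ times the mean, over $H$, of the number of $\xi\in\mathcal R(H)$ whose wave under $H$ has that outcome.*

*Proof.* Fix $\xi$, $W$, and the states $O$ of the edges leaving nodes of $W$. Conditions (a) and (b), and the outcome of the wave, depend only on these data. Suppose that (a) and (b) hold. By the proof of Lemma 1, $\omega(\xi,d)$ is the probability of (c), and (c) is independent of $O$. Hence

$$\omega(\xi,d)\Pr(O)=\Pr[H\text{ agrees with }O,\ \xi\in\mathcal R(H)].$$

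Starting from the weights $\omega(\cdot,d)$ and running a wave with fresh losses is therefore equivalent to drawing $H$, summing over $\xi\in\mathcal R(H)$, and running the wave under $H$.

By Lemma 1, the weight that arrives at $(\xi',j)$ is

$$\Pr[\xi'\in\mathcal R(H),\ i_{V\setminus U(\xi')}(v)=j]=\omega(\xi',j)-\omega(\xi',j-1),\tag{A2}$$

where we used Eq. (A1) and set $\omega(\xi',-1)=0$. Thus $\omega$ is invariant for the chain that adds a grain at $v$ when $j<d$ and runs a wave when $j=d$.

Observed only at stable configurations, this chain performs cascades started at $v$. The restriction of $\omega$ is therefore invariant for these cascades, and $\omega(\xi,d)/Z'$ is the expected number of visits to $(\xi,d)$ during one of them. The restriction does not depend on $v$, so both claims follow. ∎

The next lemma is the burning bijection with a flexible order of exploration [15,17].

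**Lemma 3 (Burning bijection).** *Suppose that each $x\in X$ has $c_x$ incoming edges, consisting of the open edges from $X$ and some external edges. The configurations that are burnable on $X$ and satisfy $\zeta_x<c_x$ are in bijection with the choices of one incoming edge per node that contain no directed cycle.*

*Proof.* External edges are available from the start. Any other edge becomes available when its tail has burned. Process the available edges one at a time, by any fixed rule that depends only on the past.

Given $\zeta$, burn $x$ when its $(c_x-\zeta_x)$th incoming edge is processed, and choose that edge. All nodes burn if and only if $\zeta$ is burnable. Conversely, given an acyclic choice, burn $x$ when its chosen edge is processed, and read $\zeta_x$ from the rank of that edge. The two procedures perform the same steps, so they are mutually inverse. ∎

*Proof of Theorem 1.* Apply Lemma 3 to $X=V$ with the closed edges external, and average over $H$. A node that chooses an open edge acquires a parent, with weight $q$. A node that chooses a closed edge becomes a root, with total weight $\epsilon d$. Hence $Z'=Z$.

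Next fix $H$ and $W$. Apply Lemma 3 to (a′), with $c_x=i_W(x)$ and with the open edges from $v$ external. Apply it also to $\xi'-i_W$ in (b′), with $c_y=d-i_W(y)$ and with the closed edges external. The final configurations then correspond to the forests that are compatible with $H$ and in which $v$ is the root of a tree on $W$. The final height of $v$ is $i_W(v)$.

Averaging over $H$ and using Lemma 2 gives the first claim. Summing Eq. (A2) over $\xi'$ and over the heights up to $j$ gives the second. ∎

*Proof of Theorem 2.* If $v$ is not full, then $W^+=T_0=\emptyset$. Suppose that $v$ is full. In the bijection on $W\setminus\{v\}$, give priority to edges that leave full nodes. The full nodes burned before any other edge is processed are exactly those of $T_0\setminus\{v\}$.

Consider the first node $x\notin T_0$ to topple in $W^+$, if there is one. It has a neighbor in $T_0$, so it lies in $W$. If $x$ were full, then it would have fewer than $d-\xi'_x$ neighbors in $T_0$, since it did not burn in the first phase. It could not then topple. Thus $x$ is not full, and $\xi'_x\le i_W(x)-1\le d-2$. It needs two neighbors in $T_0$, so it is a breach. This proves part 1.

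Suppose that $|T_0|\ge m$, and consider the first $m$ nodes of $T_0$ in the burning order, starting with $v$. Each $x\neq v$ among them has at least $d-\xi'_x$ earlier neighbors among them. All of them topple in $W^+$ unless one of their $dm$ outgoing grains is lost, which has probability at most $dm\epsilon$.

Finally, if $|T|\ge m$, fix a subtree of $T$ that contains $v$ and has $m$ nodes. Given $F$, its incoming edges are all open with probability at least $1-dm\epsilon$, and then $|T_0|\ge m$. Part 2 follows. ∎

## Appendix B: Proof for Sec. V

*Proof of Theorem 3.* For any fixed radius, the neighborhood of all but $o(N)$ nodes is a tree, with probability tending to one [6]. It suffices to consider such nodes $v$.

The wave measure at $v$ has total mass $[(dI-qM)^{-1}]_{vv}$. This is $1/d$ times the expected number of visits to $v$ by a random walk started there and killed with probability $\epsilon$ before each step. After normalization, $F$ is generated by Wilson's algorithm [18], using this walk and treating $v$ as a root.

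Whether $W$ equals a given finite tree is decided by finitely many walks, each with a geometric lifetime. In the limit, these walks can be run on the $d$-regular tree. There a walk from a child reaches its parent with probability $u$, because Eq. (3) is the first-step equation for that probability. The total mass therefore tends to $1/[d(1-qu)]=g$.

Explore $W$ outward from $v$. A child joins $W$ exactly when its walk reaches its parent. Otherwise the walk dies in the subtree of that child, and no node of that subtree joins. Thus $W$ converges in law to $X_1$, which is finite because $(d-1)u<1$. Edges from children to parents are independently open, so $i_W(v)$ converges to $\mathrm{Bin}(d,r)$. Theorem 1 now gives the limit of $\psi_i$.

Suppose that a wave $W$ induces a tree in $G$. Each $x\in W\setminus\{v\}$ toppled on receiving one grain, so it ends with $i_W(x)-1$ grains. It is again one grain short of toppling exactly when it is restored. A node of $W$ that is not restored can receive only one grain in the next wave, so it does not topple. Nodes outside $W$ receive nothing. By induction, the later waves follow the chain $X_k$.

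The expected number of waves that do not induce a tree tends to zero. Outside an event of vanishing probability, we therefore have $A=|W_1|$. Defining $\Phi_k$ from the actual waves gives

$$x^Aw^S-1=\sum_{k:\,W_k\neq\emptyset}(\Phi_k-\Phi_{k+1}).$$

Each summand is bounded by one in absolute value. By Theorem 1, the expectation tends to $g\,\mathrm E[\Phi_1-\Phi_2]$.

Finally, $X_2$ is nonempty with probability $r^d$. Given this, each child of a node of $X_2$ independently belongs to $X_2$ with probability $qr^{d-1}$. Setting $w=1$ gives Eq. (5). ∎

## Appendix C: Averaging over the random network

Put

$$\delta=1-(d-1)u,\qquad Z_*=(q/u)^N(1-u^2)^{-(d-2)N/2}.$$

Equation (3) gives $q/d\le u<1/(d-1)$ and $(1-u)\delta=du\epsilon/q$. Hence $c\epsilon\le\delta\le C\epsilon$. All estimates in this appendix are uniform in $\epsilon\in(0,1/2]$.

We first control the normalization $Z$. We then count forests in the configuration model, as was done for spanning trees in Ref. [19].

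**Lemma 4 (Normalization).** $Z\asymp\epsilon Z_*$.

*Proof.* Let $B$ be the nonbacktracking matrix, indexed by directed edges. The Ihara-Bass formula [20] states that

$$\det(I-uB)=(1-u^2)^{(d-2)N/2}\det[I-uM+(d-1)u^2I].$$

Together with Eq. (3), it gives

$$Z=Z_*\det(I-uB)=\delta Z_*\exp\Big[-\sum_{k\ge1}\frac{u^k}{k}\big(\operatorname{tr}B^k-(d-1)^k\big)\Big].$$

We show that the sum is $O(1)$.

The eigenvalues of $B$ are $\pm1$ and the roots $t$ of $t^2-\lambda t+d-1=0$, where $\lambda$ is an eigenvalue of $M$. By Friedman's theorem [21], with probability tending to one, all eigenvalues of $M$ except the largest have modulus at most $2\sqrt{d-1}+o(1)$. All eigenvalues of $B$ except $d-1$ then have modulus at most $(d-1)^{3/4}$. The terms with $k>k_0=\lceil8\log_{d-1}N\rceil$ therefore sum to $O(1/N)$.

For $k\le k_0$, we work in the configuration model. The number $C_k$ of $k$-cycles has mean

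$$\frac{(d-1)^k}{2k}\,[1+O(k_0^2/N)].$$

The expected number of ordered pairs of disjoint cycles of lengths $k$ and $l$ is the product of the two means, with the same relative error.

Now follow one or two nonbacktracking walks from a given node, each of length at most $k_0$, revealing pairs as they are needed. Each new pair reaches a visited node with conditional probability $O(k_0/N)$. The trace thus contains two independent cycles with probability $O(k_0^4/N^2)$. This has two consequences.

- The expected number of walks counted by $\operatorname{tr}B^k$ whose trace is not a cycle is $O((d-1)^kk_0^4/N)$.
- The expected number of pairs of distinct intersecting cycles of lengths $k$ and $l$ is $O((d-1)^{k+l}k_0^4/N)$.

Cycles traversed more than once contribute at most $C\sum_j(d-1)^{-j}$ to the mean of the sum. It follows that $\sum_{k\le k_0}u^k\operatorname{tr}B^k/k$ equals $\sum_{k\le k_0}2u^kC_k$ plus a nonnegative term of bounded mean.

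The latter sum has mean $\sum_{k\le k_0}[(d-1)u]^k/k+o(1)$. Its variance is at most $C\sum_k u^{2k}(d-1)^k+O(k_0^6/N)=O(1)$. The inequalities of Markov and Chebyshev give the claim, and conditioning on simplicity preserves it. ∎

Regard the $d$ half-edges of a root, and the $d-1$ half-edges of any other node that do not lead to its parent, as *slots*. A *slot tree* records which slots hold children. If slots are occupied independently with probability $t$, the Otter-Dwass formula [22] says that $s\geq1$ slots have $i$ descendants in total with probability

$$\frac sL\Pr[\mathrm{Bin}(L,t)=i]\le CsL^{-3/2}e^{-c(i-Lt)^2/L},\qquad L=(d-1)i+s.\tag{C1}$$

The inequality is the standard local bound for the binomial law, uniform for $t\in[1/(2d),1/2]$.

**Lemma 5 (Averaged wave measure).** *There are numbers $\hat\nu(n)$ and probability laws $\hat{\mathrm E}_n$ with the following properties.*

*Under $\hat{\mathrm E}_n$, the tree of $v$ is a uniform slot tree with $n$ nodes. The other trees cover a set $U$ of $b=N-n$ nodes. The half-edges unused by the forest are paired uniformly, and the forest is decorated as in Sec. IV.*

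*For each $\rho>0$ there is a constant $C_\rho$ such that, for large $N$ and any label-invariant $f\ge0$,*

$$\langle f\rangle\le C_\rho\sum_n\hat\nu(n)\,\hat{\mathrm E}_nf\tag{C2}$$

*with probability at least $1-\rho$. Here $f$ is set to zero on graphs that are not simple. Moreover,*

$$\begin{aligned}\hat\nu(n)&\le Cn^{-3/2}e^{-c\epsilon^2n}&&(n\le N/2),\\ \hat\nu(N-b)&\le Cb^{-3/2}\big[e^{-c\epsilon^2N^2/b}+e^{-c\epsilon N}\big]&&(1\le b<N/2),\\ \hat\nu(N)&\le Ce^{-c\epsilon N}/(\epsilon N).\end{aligned}\tag{C3}$$

*Proof.* We compute the mean of $Z\langle f\rangle$ in the configuration model. Fix a slot tree for $v$ and an ordered list of $j$ other slot trees, with $N$ nodes in all.

There are $(N-1)!/j!$ labelings after forgetting the order, and $d^{N-1-j}$ choices of the half-edges that lead to parents. Each forest has weight $q^{N-1-j}(\epsilon d)^j$. Its $N-1-j$ pairs are present with probability

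$$\frac{((d-2)N+1+2j)!!}{(dN-1)!!}.$$

Given this event, the remaining half-edges are paired uniformly.

If slots are occupied independently with probability $u$, the same list of trees has probability $u^{N-1-j}(1-u)^{(d-2)N+2+2j}$. Dividing the product of the preceding factors by this probability gives $\mathcal K\Pr(J=j)$, where $J$ has the negative binomial law

$$\Pr(J=j)=(1-z)^\alpha\binom{\alpha+j-1}{j}z^j,\qquad \alpha=\frac{(d-2)N+3}2,\qquad z=\frac{2\epsilon u}{q(1-u)^2},$$

and

$$\mathcal K=(N-1)!\,\Big(\frac{dq}u\Big)^{N-1}\frac{((d-2)N+1)!!}{(dN-1)!!}\,(1-u)^{-(d-2)N-2}(1-z)^{-\alpha}.$$

Equation (3) gives

$$z=\frac{2\delta}{d(1-u)},\qquad 1-z=\frac{(d-2)(1+u)}{d(1-u)}.$$

Hence $(1+u)\mathrm EJ=\delta[N+3/(d-2)]$, and Stirling's formula gives $\mathcal K\asymp\sqrt N\,Z_*$.

Let $Y$ be the sum of $J$ independent variables with law $p_n(u)$, and define

$$\hat\nu(n)=\epsilon^{-1}\sqrt N\,p_n(u)\Pr(Y=N-n).$$

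The mean of $Z\langle f\rangle$ is then at most $C\epsilon Z_*\sum_n\hat\nu(n)\hat{\mathrm E}_nf$. Conditioning on simplicity costs a constant factor. Markov's inequality and Lemma 4 now give Eq. (C2).

By Eq. (C1), $j\ge1$ trees have $b$ nodes in total with probability at most

$$Cj\,b^{-3/2}\exp\{-c[\delta b-(1+u)j]^2/b\}.$$

Thus $p_n(u)\le Cn^{-3/2}e^{-c\epsilon^2n}$ and $\Pr(Y=b)\le C\epsilon Nb^{-3/2}$. These bounds give the first line of Eq. (C3).

For $b<N/2$, the exponential factor is at most $e^{-c\epsilon^2N^2/b}$ unless $(1+u)J<3\delta N/4$. By Chernoff's bound, this exception has probability at most $e^{-c\epsilon N}$, and $J\le C\epsilon N$ when it occurs. This gives the second line. The third follows from $\Pr(Y=0)=(1-z)^\alpha\le e^{-c\epsilon N}$. ∎

In the next two proofs, we generate the tree of $v$ by occupying slots with the critical probability $p=1/(d-1)$ and conditioning on $n$ nodes. By Stirling's formula, the conditioning event has probability at least $cn^{-3/2}$.

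**Lemma 6 (The following wave).** *Let $b=N-n\ge1$ and $\beta=b/N$. Then*

$$\hat{\mathrm E}_n|W^+|\le C\beta^{-4}(\beta+\epsilon).\tag{C4}$$

*If $n>N/2$ and $1\le m\le N/8$, then also*

$$\hat{\mathrm E}_n\mathbf 1\{|T|<m\}\le C\beta\sqrt m.\tag{C5}$$

*Proof.* For $y_1,y_2\in W$, let $\Gamma$ be the union of their paths to $v$, and let $e(\Gamma)$ count the empty slots of its nodes. We first show that

$$\Sigma:=\hat{\mathrm E}_n\sum_{y_1,y_2}e^{-\beta e(\Gamma)/(2d)}\le C\beta^{-4}.\tag{C6}$$

There are at most $C\ell^2(d-1)^\ell$ positions of $(y_1,y_2)$ for which $\Gamma$ has $\ell$ nodes. Before conditioning, each such $\Gamma$ is occupied with probability $p^{\ell-1}$. It has $s=(d-2)\ell+2$ other slots.

If $\ell\ge n/4$, Eq. (C1) shows that these slots have $n-\ell$ descendants with probability at most $Ce^{-c\ell}\le C'n^{-3/2}e^{-c\ell/2}$.

If $\ell<n/4$, condition on which of the $s$ slots are occupied. By Eq. (C1), the tree then has $n$ nodes with probability at most $C\ell n^{-3/2}$. Averaging the exponential weight over the $s$ slots gives

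$$[p+(1-p)e^{-\beta/(2d)}]^s\le e^{-c\beta\ell}.$$

Dividing by the conditioning probability yields $\Sigma\le C\sum_\ell\ell^3e^{-c\beta\ell}$, which proves Eq. (C6).

Now fix the forest. It leaves between $(d-2)N$ and $dN$ half-edges unused, of which between $b+1$ and $db$ belong to $U$. If $y_1,y_2\in T$, then no empty slot of $\Gamma$ is paired into $U$. Pair these slots successively. Each step uses at most two of them, and it reaches $U$ with probability at least $\beta/d$ if no earlier step did. The probability of avoiding $U$ is therefore at most

$$Ce^{-\beta e(\Gamma)/(2d)}.$$

The same bound holds after prescribing up to three pairs, at most one of which meets $U$. In particular, $\hat{\mathrm E}_n|T|^2\le C\Sigma$, so $\hat{\mathrm E}_n|T|\le C\beta^{-2}$.

Let $x$ be a breach, with neighbors $y_1,y_2\in T_0$. Since $x\notin T_0$, it is the parent of neither. There are two cases.

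- One of $y_1,y_2$ is the parent of $x$. There are $O(1)$ choices of $x$, and the other link is a prescribed pair, of probability $O(1/N)$.
- Neither link belongs to the forest. There are at most $N$ choices of $x$ and two prescribed pairs, of joint probability $O(1/N^2)$.

In both cases $x$ is not full. It therefore has another half-edge paired into $U$, which costs a factor $O(\beta)$, or a closed incoming edge, which costs a factor at most $d\epsilon$. A breach thus exists with probability at most $C\Sigma(\beta+\epsilon)/N$. Theorem 2 gives $|W^+|\le|T|+N\mathbf 1\{\text{a breach exists}\}$, and Eq. (C4) follows.

For Eq. (C5), let $D$ consist of the first $2m$ nodes of $W$ in depth-first order. Let $\ell(y)$ count the nodes on the path from $v$ to $y$. Given the forest, $y\notin T$ has probability at most $C\beta\ell(y)$. If $|T|<m$, then more than $m$ nodes of $D$ lie outside $T$. By Markov's inequality, it suffices to prove

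$$\hat{\mathrm E}_n\sum_{y\in D}\ell(y)\le Cm^{3/2}.\tag{C7}$$

For a given $\ell$, summing over occupied positions of $y$ amounts, up to a constant factor, to choosing the position uniformly. Split the slots off the path into those explored before $y$ and the rest. If $y\in D$, the earlier slots have at most $2m$ descendants.

Each step of the path independently has an earlier slot beside it with probability at least $1/2$. By the equality in Eq. (C1), one slot has more than $2m$ descendants with probability at least $cm^{-1/2}$. The condition on the earlier slots thus has probability at most $(1-cm^{-1/2})^{\ell-1}$.

When $y\in D$, the remaining slots must supply a prescribed number of descendants, at least $n-2m\ge n/2$. This has probability at most $C\ell n^{-3/2}$. The left side of Eq. (C7) is therefore at most $C\sum_\ell\ell^2e^{-c\ell/\sqrt m}\le Cm^{3/2}$. ∎

**Lemma 7 (Subtrees of intermediate size).** *There is a constant $c_1>0$ with the following property. Let $b_0\to\infty$ with $b_0=O(N^{2/3})$. Call a rooted tree* rich *if at least $c_1Nb_0^{-1/2}$ of its non-root nodes have between $b_0$ and $4b_0$ nodes in their subtree. Under $\hat{\mathrm E}_n$, the tree of $v$ is rich with probability $1-o(1)$, uniformly in $n>N/2$.*

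*Proof.* List the slots in depth-first order. Associate a step $d-2$ with an occupied slot and a step $-1$ with an empty one. Before conditioning, these steps form a centered random walk. A subtree with $s$ nodes takes $(d-1)s+1$ steps, and it ends when the walk first falls below its level just before that subtree.

Put $L=(d-1)b_0+1$, and divide the first $(d-1)n+1$ steps into blocks of length $3L$. Measure time and level from the start of each block. Call a block *good* if the walk stays above $\sqrt L$ during $[L,2L]$ and is at most $-d$ at time $3L$. The blocks are independent, and Donsker's theorem shows that each is good with probability at least $c$.

In a good block, take an integer $y\in[0,\sqrt L)$ and the last time before $L$ at which the walk is at most $y$. The next slot is occupied, and its subtree ends during $(2L,3L]$. That subtree has between $b_0$ and $4b_0$ nodes. Each slot arises from at most $d-2$ values of $y$, so the block supplies at least $c\sqrt{b_0}$ such nodes.

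There are at least $cN/b_0$ good blocks, except with probability $e^{-cN/b_0}$. Conditioning on the size of the tree multiplies this bound by at most $CN^{3/2}$. ∎

## Appendix D: Proof for Sec. VI

*Proof of Theorem 4.* For a set $I$ of sizes, write $\nu(I)=\sum_{n\in I}\nu(n)$. Call a wave *large* if it has more than $N/2$ nodes.

For $m\le N/2$ and fixed $\kappa\in(0,1/2]$, Lemma 5 gives

$$\sum_{n\le m}n\nu(n)=O(\sqrt m),\qquad \nu([m,N/2])=O(m^{-1/2}),\qquad\sum_{n\le(1-\kappa)N}n\nu(n)=O(\sqrt N).\tag{D1}$$

We will also use the elementary bound $\sum_{b\ge1}b^{-a}e^{-t/b}\le C_at^{1-a}$, valid for $a>1$ and $t>0$. With Eq. (C3), it gives

$$\sum_{n>N/2}\hat\nu(n)\le\frac{Ce^{-c\epsilon^2N}}{\epsilon N}.\tag{D2}$$

**Later waves.** Let

$$R=\mathbb E[S-|W_1|]=\langle|W^+|\rangle .$$

Since $A\ge|W_1|$, we have $\mathbb E[S-A]\le R$. For every $\epsilon$, Eqs. (C2)–(C4) give

$$\langle|W^+|\,\mathbf 1\{|W|\le N/2\}\rangle=O(1).\tag{D3}$$

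Suppose that $\epsilon\gg N^{-2/3}$. The terms of Eq. (C3) that contain $e^{-c\epsilon N}$ are negligible, because $|W^+|\le N$. The remaining contribution of large waves is bounded by a constant times

$$\sum_{b\ge1}b^{-3/2}e^{-c\epsilon^2N^2/b}\Big(\frac{N^3}{b^3}+\frac{\epsilon N^4}{b^4}\Big)\le C\Big(\frac{N^3}{(\epsilon N)^7}+\frac{\epsilon N^4}{(\epsilon N)^9}\Big).$$

Consequently,

$$R=O(1+\epsilon^{-7}N^{-4})=o(1/\epsilon).\tag{D4}$$

This proves the first claim of part (b).

**The limits in part (a).** Suppose that $\epsilon\gg N^{-1/2}$. In a giant cascade, either $|W_1|>N/4$ or $|W_1|\le S-|W_1|$. Hence

$$\mathbb E[S;\ \mathrm{giant}]\le2R+\sum_{n>N/4}n\nu(n).$$

By Eqs. (C3) and (D2), the sum is $O((\sqrt N+\epsilon^{-1})e^{-c\epsilon^2N})=o(1/\epsilon)$. Equation (D4) gives the first limit.

Suppose instead that $\epsilon\ll N^{-1/2}$. Equations (2) and (D1) imply that, for every fixed $\kappa$,

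$$\sum_{n>(1-\kappa)N}n\nu(n)\sim\frac1{d\epsilon}.$$

These waves belong to giant cascades, which gives the second limit. Letting $\kappa\to0$ also gives

$$\nu((N/2,N])\sim\frac1{d\epsilon N}.\tag{D5}$$

A giant cascade with no wave above $(1-\kappa)N$ has more than $N/2$ topplings in smaller waves. By Eq. (D1),

$$\mathbb P(\text{giant, and no wave exceeds }(1-\kappa)N)=O(N^{-1/2}).\tag{D6}$$

We show below that $\mathbb P(\mathrm{giant})\gg N^{-1/2}$, both when $\epsilon N^{2/3}\to\infty$ and when $\epsilon N^{2/3}$ is bounded. Passing to subsequences, Eq. (D6) then gives $A/N\to1$ conditionally on a giant cascade.

**The remainder of part (b).** Let $N^{-2/3}\ll\epsilon\ll N^{-1/2}$. The expected number of large waves other than the first wave is at most $2R/N$. With Eq. (D6) at $\kappa=1/2$, this gives

$$\nu((N/2,N])-\frac{2R}N\le\mathbb P(\mathrm{giant})\le\nu((N/2,N])+O(N^{-1/2}).$$

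Equations (D4) and (D5) yield $\mathbb P(\mathrm{giant})\sim1/(d\epsilon N)$. Moreover,

$$\mathbb E[S-A\mid\mathrm{giant}]\le R/\mathbb P(\mathrm{giant})=o(N),$$

so $S/N\to1$ conditionally on a giant cascade.

**The upper bounds in part (c).** From now on, let $\epsilon\le C_0N^{-2/3}$, and allow constants to depend on $C_0$. Put $m=\lceil N^{2/3}\rceil$.

A cascade that has a wave of at least $m$ nodes has a last such wave. By Theorem 2,

$$\mathbb P(\max_k|W_k|\ge m)\le\nu([m,N/2])+\langle\mathbf 1\{|W|>N/2,\ |T|<m\}\rangle+2dm\epsilon\,\nu((N/2,N]).$$

The first term is $O(N^{-1/3})$ by Eq. (D1). The third is at most $4m/N$ by Eq. (2). In the second, the case $W=V$ contributes nothing, because then $T=V$. Equations (C2), (C3), and (C5) bound the rest by the order of

$$\sum_{b\ge1}b^{-3/2}\min(1,b\sqrt m/N)\le CN^{-1/3}.$$

It follows that

$$\mathbb EA\le N\,\mathbb P(\max_k|W_k|\ge m)+\sum_{n<m}n\nu(n)=O(N^{2/3}),$$

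and that $\mathbb P(\mathrm{giant})\le2\mathbb EA/N=O(N^{-1/3})$.

**The lower bounds in part (c).** Fix $K\ge1$, and put $b_0=\lceil KN^{2/3}\rceil$ and $\Theta=\nu((N/2,N-b_0])$. We first show that

$$\Theta\ge c_2\,b_0^{-1/2}\tag{D7}$$

with probability tending to one, where $c_2>0$ does not depend on $K$.

Let $\mathcal B$ be the set of forests whose largest tree has size in $(N/2,N-b_0]$. By Eq. (2), $\mu(\mathcal B)=\epsilon dN\Theta$. If $\mu(\mathcal B)\ge1/3$, then Eq. (D7) follows from $\epsilon\le C_0N^{-2/3}$.

Otherwise, let $\mathcal A$ be the set of forests whose largest tree is rich and has more than $N-b_0$ nodes. The $\mu$-probability of having no tree above $N/2$ is at most

$$\epsilon d\sum_{n\le N/2}n\nu(n)=O(\epsilon\sqrt N)=o(1).$$

The $\mu$-probability of having a tree above $N/2$ that is not rich equals $\epsilon dN\langle\mathbf 1\{|W|>N/2,\ W\text{ is not rich}\}\rangle$. This is $o(1)$ by Lemma 7 and Eqs. (C2) and (D2). We may therefore assume that $\mu(\mathcal A)\ge1/2$.

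Take $F\in\mathcal A$ and one of the nodes counted in the definition of richness. Cut the edge to its parent, making that node a root. For large $N$ the result lies in $\mathcal B$, and its weight is multiplied by $\epsilon d/q$.

The result determines the new root, because that node is the root of the only tree, other than the largest, with at least $b_0$ nodes. There are at most $d$ choices for its former parent. Hence

$$\mu(\mathcal B)\ge\epsilon\,c_1Nb_0^{-1/2}\mu(\mathcal A),$$

which proves Eq. (D7).

Call a wave a *descent* if it is large and the following wave is not. Call it an *ascent* if it is not large and the following wave is. In each cascade, the number of descents minus the number of ascents equals $\mathbf 1\{W_1\text{ is large}\}$. The expected number of ascents is $O(1/N)$ by Eq. (D3). Keeping only the descents that miss at least $b_0$ nodes, we obtain

$$\mathbb P(\mathrm{giant})\ge\Theta-\frac2N\big\langle|W^+|\,\mathbf 1\{N/2<|W|\le N-b_0\}\big\rangle-O(1/N).$$

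In this range $\epsilon\le C_0\beta$. By Eqs. (C2)–(C4), with probability at least $1-\rho$ the subtracted average, including its factor $2/N$, is at most

$$CC_\rho N^2\sum_{b\ge b_0}b^{-9/2}\le C'C_\rho K^{-3}b_0^{-1/2}.$$

Given $\rho$, choose $K$ so that $C'C_\rho K^{-3}\le c_2/2$. With probability at least $1-\rho-o(1)$, Eq. (D7) then gives

$$\mathbb P(\mathrm{giant})\ge\tfrac14c_2\,b_0^{-1/2}.$$

Since $\rho$ is arbitrary, $\mathbb P(\mathrm{giant})\asymp N^{-1/3}$.

Finally, $\mathbb EA\ge N\,\mathbb P(\mathrm{giant})/2$ gives $\mathbb EA\asymp N^{2/3}$. The second limit in part (a) gives

$$\mathbb E[S\mid\mathrm{giant}]\sim\frac1{d\epsilon\,\mathbb P(\mathrm{giant})}\asymp\frac{N^{1/3}}\epsilon.\qquad∎$$
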